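\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\pd}{\partial}
\newcommand{\bC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{{\bm t}}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Generalized BGW Tau-Functions of Affine Type]
{Emergent Geometry of Generalized Br\'ezin-Gross-Witten Tau-Functions of Arbitrary Affine Type}
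\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Yang and Zhang proved that the generalized Br\'ezin-Gross-Witten tau-functions of the KdV hierarchy are computed by topological recursion on the curve $x^2y^2=x^2+S^2$. We extend this theorem to the Drinfeld-Sokolov hierarchy of every affine Kac-Moody algebra, twisted or untwisted. The spectral curve is the cameral curve of a linear pencil in a simple Lie algebra. The result holds for all values of the parameters, including the degenerate ones, and for arbitrary formal values of the times. For generic parameters the recursion is the quadratic one of Eynard and Orantin. We also show that in the simply-laced and twisted types these tau-functions are characterized by $\cW$-constraints.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and overview}

The generalized Br\'ezin-Gross-Witten (BGW) tau-functions \cite{mms} form a one-parameter family of tau-functions of the KdV hierarchy, and they are determined by Virasoro constraints \cite{al}. Working in Zhou's framework of emergent geometry \cite{zh}, Wang, Yang and Zhang \cite{wyz} proved that for $S\neq0$ their connected $n$-point functions are the Eynard-Orantin invariants \cite{eo} of the curve
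\begin{equation}\label{eq-wyz}
x^2y^2=x^2+S^2.
\end{equation}
The case $S=0$ is due to Do and Norbury \cite{dn}. Xiong and Zhou \cite{xz} recently extended the theorem to nonzero values of the times. In another direction, these are hypergeometric BKP tau-functions, and topological recursion for that class is studied in \cite{as} and \cite[Appendix C]{abdks}.

KdV is the Drinfeld-Sokolov hierarchy of type $A_1^{(1)}$. Tau-functions of generalized BGW type were introduced for other types by Dubrovin, Yang and Zagier (see the account in \cite{yz}) and by Liu, Wu and Zhang \cite{lwz}. In type $A_m^{(1)}$, Yang and Zhou \cite{yz} proved that they satisfy $\cW$-constraints. Constraints of this kind are related to higher Airy structures in \cite{bbccn}, and to a shifted topological recursion on the undeformed curve in \cite{bbkn}. Outside type $A_m^{(1)}$ we know of no result computing these tau-functions by topological recursion.

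In this work we treat all affine types. The plan is:
\[
\begin{array}{ccc}
\text{a connection on }\mathbb P^1&\longrightarrow&\text{$\cW$-constraints and genus expansion}\\
\downarrow&&\downarrow\\
\text{local loop equations}&&\text{spectral curve and special deformation}\\
\downarrow&&\downarrow\\
\text{quadratic recursion}&&\text{recursion for all parameters.}
\end{array}
\]

Several ingredients come from earlier work. Milanov \cite{mi} proved a recursion for the ancestor potentials of simple singularities. In the untwisted case he uses essentially the same curves and the same averaged Bergman kernel, with a different $\omega_{0,1}$. The link between $\cW$-constraints and local Virasoro constraints at the branch points is due to Bakalov and Milanov \cite{bm}. Correlators and loop equations attached to a connection are developed in \cite{bem1,bem2}, and a recursion on cameral covers is discussed in \cite{be}. Recursions of higher order at non-simple branch points go back to \cite{boe}.

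\subsection{Description of main results}

Fix an affine type $X_m^{(r)}$ with $X\in\{A,D,E\}$ and $r\in\{1,2,3\}$. The remaining types $B^{(1)},C^{(1)},F_4^{(1)},G_2^{(1)}$ will be obtained by restriction. Let $\fg$ be the simple Lie algebra of type $X_m$, with basic invariant polynomials $I_1,\dots,I_m$. Let $\fg=\bigoplus_{j\in\mathbb Z/H}\fg_j$ be the principal gradation of type $X_m^{(r)}$, let $E\in\fg_1$ be the cyclic element, and let $\fh$ be the Cartan subalgebra centralizing $E$.

The generalized BGW tau-function $\tau_S(\bt)$ depends on a parameter $S\in\fg_0$ and on times $t_j\in\fh_j=\fh\cap\fg_j$, $j>0$ (see \S\ref{sec-tau}).

\begin{Theorem}\label{thm-intro-W}
The function $\tau_S$ is the unique solution with $\tau_S(0)=1$ of the $\cW$-constraints \eqref{eq-W}. It has a genus expansion $\log\tau_S=\sum_{g\geq0}\hbar^{2g-2}F_g(\bt;S)$, and the Taylor coefficients of $F_g$ are polynomials in $S$.
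\end{Theorem}

The connected $n$-point functions are the $\fh^{\otimes n}$-valued series
\[
W_{g,n}=H^n\sum_{j_1,\dots,j_n>0}\frac{\pd^nF_g}{\pd t_{j_1}\cdots\pd t_{j_n}}\prod_{a=1}^n\frac{dx_a}{x_a^{j_a+1}}.
\]
The spectral curve $\Sigma_S$ is the smooth compact model of
\begin{equation}\label{eq-curve}
I_i(xy)=I_i(S+xE),\qquad i=1,\dots,m,\qquad (x,y)\in\bC^*\times\fh.
\end{equation}
For $A_1^{(1)}$ this is \eqref{eq-wyz}. A finite group $\Gamma$ acts on $\Sigma_S$ and on $\fh$, with quotient map $\lambda=x^H$. There is a unique $\Gamma$-equivariant, $\fh\otimes\fh$-valued Bergman kernel $B$ (see \S\ref{sec-curve}). Our main theorem is the following; its full statement is Theorem \ref{thm-main}.

\begin{Theorem}\label{thm-intro}
Put $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$.

{\rm(1)} For every $S\in\fg_0$ and $2g-2+n>0$, the series $W_{g,n}|_{\bt=0}$ is the expansion at infinity of the meromorphic differential $\omega_{g,n}$ on $\Sigma_S^n$ produced by the recursion \eqref{eq-TR}.

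{\rm(2)} For generic $S$ these differentials satisfy the Eynard-Orantin recursion
\begin{equation}\label{eq-EO}
\begin{split}
\omega_{g,n+1}(p_0,p_{[n]})=-\sum_{(q,\alpha)}\Res_{p=q}\,&
\frac{\int_q^pB^\alpha(p_0,\cdot)}{8\,\omega^\alpha_{0,1}(p)}
\Big[\omega^{\alpha\alpha}_{g-1,n+2}(p,p,p_{[n]})\\
&+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=[n]}}^{s}
\omega^\alpha_{g_1,|J_1|+1}(p,p_{J_1})\,\omega^\alpha_{g_2,|J_2|+1}(p,p_{J_2})\Big].
\end{split}
\end{equation}

{\rm(3)} Both statements hold for nonzero times, as identities of formal power series in $\bt$. The curve is then $\Sigma_Q$, where $Q$ and $S$ are related by the explicit equation \eqref{eq-LG}, and $y$ is replaced by its special deformation.

{\rm(4)} The $n$-point functions of types $C_k^{(1)},B_k^{(1)},F_4^{(1)},G_2^{(1)}$ are computed by the same recursions, run in types $A_{2k-1}^{(1)},D_{k+1}^{(1)},E_6^{(1)},D_4^{(1)}$ respectively.
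\end{Theorem}

In \eqref{eq-EO} we use the following conventions.
\begin{itemize}
\item The point $q$ runs over representatives of the $\Gamma$-orbits of ramification points of $x$. The root $\alpha$ runs over the roots vanishing on $y(q)$, taken up to sign.
\item A superscript $\alpha$ pairs the tensor factor attached to $p$ with $\alpha$.
\item The sum $\sum^s$ omits the terms containing $\omega_{0,1}$, and $[n]=\{1,\dots,n\}$.
\item The value $\omega_{0,2}^{\alpha\alpha}(p,p)$ is taken after subtracting $2\,d\lambda_1d\lambda_2/(\lambda_1-\lambda_2)^2$.
\end{itemize}

\begin{Remark}
For $A_1^{(1)}$, parts (2) and (3) give the topological recursions of \cite{wyz} and \cite{xz}; see Example \ref{eg-A1}. For $A_m^{(1)}$, the $\cW$-constraints are due to \cite{yz}. Throughout, the dilaton shift is in $t_1$. We do not treat the $r$-BGW tau-functions of \cite{cgg}, whose shift is in a higher time.
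\end{Remark}

We define the tau-functions in \S\ref{sec-pre} and prove Theorem \ref{thm-intro-W} in \S\ref{sec-W}. The spectral curve and its special deformation are constructed in \S\ref{sec-curve}, and Theorem \ref{thm-intro} is proved in \S\ref{sec-eo}.

\section{Preliminaries of Generalized BGW Tau-Functions of Affine Type}\label{sec-pre}

\subsection{The principal gradation}

We use the following facts from \cite[Chapters 8 and 14]{kac}. Let $G$ be the simply connected group of $\fg$, and normalize the invariant form so that roots have square length $2$. Let $X_m^{(r)}$ have nodes $0,\dots,\ell$ and Coxeter number $h$. Put $H=rh$ and $\zeta=e^{2\pi\sqrt{-1}/H}$.

There is an automorphism $\sigma$ of $\fg$, acting on $\fg_j$ by $\zeta^j$, such that the affine algebra is a central extension of $\bigoplus_{j\in\mathbb Z}\fg_jx^j$. Its positive Chevalley generators are $E_0x,\dots,E_\ell x$. The subalgebra $\fg_0$ has dimension $\ell$, and its centralizer $\ft$ is a Cartan subalgebra containing it. The element $E=\sum_iE_i$ is regular semisimple, and
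\[
\fh_0=0,\qquad |R|=H\ell,
\]
where $R$ is the root system of $\fh$. We write $W$ for the Weyl group.

Choose the $I_i$ homogeneous of degree $d_i$, with $I_i\circ\sigma=\zeta^{\kappa_i}I_i$ and $\kappa_i\in\{h,2h,\dots,rh\}$. Then
\begin{equation}\label{eq-dk}
2\leq d_i\leq\kappa_i.
\end{equation}
Indeed, $d_i\leq H$ in every type. The generators not fixed by $\sigma$ have the odd degrees for $A_m^{(2)}$, the degree $m$ for $D_m^{(2)}$, the degrees $5,9$ for $E_6^{(2)}$, and the degrees $4,4$ for $D_4^{(3)}$. In each case the largest of these is $h$.

The gradients $\nabla I_i(E)$ form a basis of $\fh$, and $\nabla I_i(E)\in\fh_{d_i-1-\kappa_i}$. Together with \eqref{eq-dk} this gives:
\begin{equation}\label{eq-star}
\text{for $j>0$, the space $\fh_j$ is spanned by vectors $\nabla I_i(E)$ with $d_i-1\leq j$.}
\end{equation}

Let $M=\bigoplus_{j\geq0}M_j$ be the basic module with its principal grading, so that $M_0=\bC|0\rangle$. Let $M'$ be its graded dual. The element $ax^j$ acts by an operator $a[j]$ of degree $-j$, and
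\[
\big[a[i],b[j]\big]=[a,b][i+j]+\tfrac iH\,\delta_{i+j,0}\,(a,b).
\]
A hat denotes the operator associated with a loop. Define $\eta\in\fg_0$ by $a[0]|0\rangle=(\eta,a)|0\rangle$. The Heisenberg algebra generated by the $\fh_jx^j$ acts irreducibly on $M$.

\subsection{Vertex operators}

Let $V$ be the simple affine vertex algebra of $\fg$ at level one, with vacuum $\vac$ and fields $Y_V(u,\delta)=\sum u_{(k)}\delta^{-k-1}$. Let $\cF\subset V$ be the Heisenberg subalgebra generated by $\fh$, and let $\cW=V^G$. The \emph{symbol} of a vector of weight $d$ in $\cF$ is its part of degree $d$ in the modes $a_{(-1)}$, read as a polynomial on $\fh$. We use three known results.

\smallskip
(V1) \cite{fk} The algebra $V$ is the lattice vertex algebra of the root lattice. In particular $\cW\subset V^\fh=\cF$, and $\alpha_{(-1)}^2\vac$ is annihilated by the subalgebra $\mathfrak{sl}_2$ of the root $\alpha$.

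\smallskip
(V2) \cite{ff} For each $i$ there is $w_i\in\cW$ of weight $d_i$ with symbol $I_i$. These are the Miura images of the generators of the principal $\cW$-algebra at the self-dual level; see also \cite[Chapter 15]{fb} and \cite{bm,bbccn}.

Both $\sigma$ and the Chevalley involution preserve $\cW$. After projecting to their eigenspaces, we may assume that $\sigma^{-1}w_i=\zeta^{\kappa_i}w_i$, and that the number of factors in each monomial of $w_i$ has the parity of $d_i$.

\smallskip
(V3) \cite{li1} The space $M$ is a twisted $V$-module in the coordinate $\lambda=x^H$. Its fields satisfy $Y(\sigma v,\zeta x)=Y(v,x)$. For $a\in\fg$ with components $a_j\in\fg_j$, one has $Y(a,x)=\sum_ja_j[j]x^{-j-H}$. This has the following standard consequences.
\begin{itemize}
\item If $v$ has weight $d$, then $\lambda^dY(v,x)|0\rangle\in\prod_{j\geq0}M_jx^j$.
\item For a loop $u$, one has $[\hat u,Y(v,x)]=\sum_{k\geq0}\frac1{k!}Y\big((\pd_\lambda^ku)_{(k)}v,x\big)$.
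\item For $\psi\in M'$, the series $\langle\psi|Y(v_1,x_1)\cdots Y(v_n,x_n)|0\rangle$ is the expansion of a rational function. This function does not depend on the order of the fields, and its poles lie on $x_i=0$ and $\lambda_i=\lambda_j$. Its expansion at $x_1=x_2$ is obtained by replacing the first two fields by $Y(Y_V(v_1,\lambda_1-\lambda_2)v_2,x_2)$.
\end{itemize}

\subsection{Generalized BGW tau-functions}\label{sec-tau}

For $S\in\fg_0$ consider the connections $\pd_\lambda-A$ and $\pd_\lambda-A_\infty$, where
\[
A=\frac{S-\hbar H\eta+xE}{\hbar H\lambda},\qquad A_\infty=\frac{xE}{\hbar H\lambda}.
\]
The first is proportional to $\hbar x\pd_x-(S-\hbar H\eta+xE)$, which is a quantization of \eqref{eq-curve}. Write $A^\Psi=\Psi^{-1}A\Psi-\Psi^{-1}\pd_\lambda\Psi$. The group $U_-=\exp\prod_{j>0}\fg_{-j}x^{-j}$ acts on $M'$ and on the completion of $M$.

\begin{Lemma}\label{lem-Phi}
There is a unique $\Phi\in U_-$ with $A^\Phi=A_\infty$. It factors as $\Phi_1\Phi_2$, where $\log\Phi_1$ has coefficients polynomial in $S$ and $\hbar$, and $\log\Phi_2$ is $\fh$-valued.
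\end{Lemma}
\begin{proof}
The map $\ad E$ is invertible on $\fh^\perp$. So we can solve degree by degree for an $\fh^\perp$-valued $\log\Phi_1$ such that
\[
\hbar H\lambda A^{\Phi_1}=xE+\sum_{j\geq0}b_jx^{-j},\qquad b_j\in\fh_{-j}.
\]
Since $\fh_0=0$, we have $b_0=0$. The remaining terms are removed by $\Phi_2=\exp(-\hbar^{-1}\sum_{j>0}b_jx^{-j}/j)$.

Suppose $\Psi\in U_-$ fixes $A_\infty$, and let $ux^{-j}$ be the leading term of $\log\Psi$. The equation in degree $1-j$ gives $u\in\fh$. The $\fh$-component of the equation in degree $-j$ then gives $ju=0$. Hence $\Psi=1$.
\end{proof}

Put $T=\sum_{j>0}t_jx^j$. The series $\langle0|e^{\hat T/\hbar}\hat\Psi^{-1}|0\rangle$ with $\Psi\in U_-$ are the tau-functions of the Drinfeld-Sokolov hierarchy in the big cell \cite{hm,cw}. We define the \emph{generalized BGW tau-function} by
\[
\tau_S(\bt)=\langle0|e^{\hat T/\hbar}\,\hat\Phi^{-1}|0\rangle .
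\]
Its Taylor coefficients lie in $\bC[S,\hbar^{\pm1}]$. We regard $\pd/\pd t_j$ as a gradient with values in $\fh_{-j}$.

In the literature these tau-functions are singled out by a similarity constraint \cite{yz,lwz}. The next proposition shows that this gives the same family.

\begin{Proposition}
Fix $\hbar\neq0$ and $\Psi\in U_-$. The series $\langle0|e^{\hat T/\hbar}\hat\Psi^{-1}|0\rangle$ is an eigenfunction of $\sum_j(jt_j+\delta_{j,1}E,\pd/\pd t_j)$ if and only if it equals $\tau_S$ for some $S$.
\end{Proposition}
\begin{proof}
Let $\mathsf d$ be the grading operator of $M$. The condition says that $\hat\Psi^{-1}|0\rangle$ is an eigenvector of $\mathsf d+\hbar^{-1}E[1]$. Define $X_0\in\fg_0$ and a loop $X_-$ of negative degree by requiring that $\Psi$ transform $(xE+X_0+X_-)/(\hbar H\lambda)$ into $A_\infty$. Then
\[
\hat\Psi\big(\mathsf d+\hbar^{-1}E[1]\big)\hat\Psi^{-1}=\mathsf d+\hbar^{-1}\big(E[1]+\hat X_0+\hat X_-\big)+\text{const},
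\]
so the condition is $\hat X_-|0\rangle=0$. It holds for $\Psi=\Phi$, where $X_-=0$.

Conversely, the stabilizer of $\bC|0\rangle$ is a maximal parabolic subalgebra. So the condition forces $X_-$ to lie in the subalgebra $\mathfrak n$ generated by the negative Chevalley generators of the nodes $1,\dots,\ell$. This subalgebra kills $|0\rangle$ and commutes with $E_0x$. On the simple Lie algebra of the nodes $1,\dots,\ell$, the operator $\mathsf d$ acts as a Cartan element.

By Kostant's theorem \cite{ko}, the sum of the positive Chevalley generators of a simple Lie algebra and any element of its negative Borel subalgebra is conjugate, under the negative unipotent group, to such a sum in which the second term is a Cartan element. So multiplying $\Psi$ on the left by an element of $\exp\mathfrak n$ makes $X_-=0$. This does not change the tau-function, and Lemma \ref{lem-Phi} applies.
\end{proof}

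\section{$\cW$-Constraints and Genus Expansion}\label{sec-W}

\subsection{Dressed vertex operators}

The jet group $G[[\epsilon]]$ acts on $V$, with $a\epsilon^k$ acting as $a_{(k)}$. Exponentiating the commutator formula of $V$ gives, for $\Pi\in G[[\epsilon]]$,
\begin{equation}\label{eq-jet}
\Pi\cdot Y_V(u,\delta)v=Y_V\big(\Pi(\delta+\epsilon)\cdot u,\delta\big)\,\Pi\cdot v
\end{equation}
(compare \cite[Chapter 7]{fb}).

For a $\fg$-valued function or formal series $A'(\lambda)$, let $\Delta_{A'}\in G[[\epsilon]]$ be the parallel transport from $\lambda$ to $\lambda+\epsilon$:
\[
\pd_\epsilon\Delta_{A'}=A'(\lambda+\epsilon)\Delta_{A'},\qquad\Delta_{A'}|_{\epsilon=0}=1.
\]
This is a non-abelian form of Li's $\Delta$-operator \cite{li2}. It satisfies
\begin{equation}\label{eq-gauge}
\Delta_{A'}\Psi(\lambda)=\Psi(\lambda+\epsilon)\,\Delta_{A'^\Psi},\qquad
\Delta_{A'}a=a+(A',a)\vac\quad(a\in\fg).
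\end{equation}
If $A'$ is $\fh$-valued, then $\Delta_{A'}$ acts on $\cF$ by adding $\pd_\lambda^k(A',a)/k!$ to each factor $a_{(-k-1)}$.

\begin{Lemma}\label{lem-dress}
Suppose that $A^\Psi$ is $\fh$-valued. For $v\in\cF$ put $\tilde v(\lambda)=\Delta_A\Psi(\lambda)v$.

{\rm(a)} For $u,v\in\cF$ one has $Y_V(\tilde u(\lambda+\delta),\delta)\,\tilde v(\lambda)=\sum_k\widetilde{u_{(k)}v}(\lambda)\,\delta^{-k-1}$.

{\rm(b)} For $\Psi=\Phi$ one has $\hat\Phi^{-1}Y(\tilde v,x)\hat\Phi=Y(\Delta_{A_\infty}v,x)$, as maps $M'\to M'((x^{-1}))$.

{\rm(c)} The vector $\tilde w_i=\Delta_Aw_i$ is a Laurent polynomial in $x$, and
\[
(\hbar H\lambda)^{d_i}Y(\tilde w_i,x)|0\rangle=c_i|0\rangle+O(x),
\]
where $c_i\in\bC[S,\hbar^2]$ and $c_i|_{\hbar=0}=I_i(S)$.
\end{Lemma}
\begin{proof}
(a) By \eqref{eq-gauge}, $\tilde v(\lambda)=\Pi_\lambda\cdot v$ with $\Pi_\lambda(\epsilon)=\Psi(\lambda+\epsilon)\Delta_{A^\Psi}$. Now $\Pi_\lambda(\delta+\epsilon)$ equals $\Pi_{\lambda+\delta}(\epsilon)$ times an $\epsilon$-independent element of the torus $\exp\fh$. The torus fixes $\cF$ pointwise, so (a) follows from \eqref{eq-jet}.

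(b) Exponentiating the commutator formula in (V3) gives
\[
\hat\Phi\,Y(v',x)\hat\Phi^{-1}=Y(\Phi(\lambda+\epsilon)\cdot v',x).
\]
This makes sense on $M'$, where operators raising the degree of $M$ act locally nilpotently. Take $v'=\Delta_{A_\infty}v$ and use \eqref{eq-gauge}.

(c) We have $\Psi w_i=w_i$, since $w_i$ is $G$-invariant. The component of weight $d_i-k$ of $\Delta_Aw_i$ is $\lambda^{-k}$ times a polynomial in $x$. The constant term of this polynomial is obtained by replacing $A$ with $\nu/\lambda$, where $\nu=S/(\hbar H)-\eta$. By (V3), the asserted formula holds with
\[
c_i=(\hbar H\lambda)^{d_i}\langle0|Y(\Delta_{\nu/\lambda}w_i,x)|0\rangle.
\]
By $G$-invariance, $w_i$ has the same expression in the currents of $\ft$ as in those of $\fh$. Between $\langle0|$ and $|0\rangle$, the shifted currents of $\ft$ are Gaussian. Their mean is $(\eta+\nu)/\lambda=S/(\hbar H\lambda)$, and their covariance does not depend on $S$ or $\hbar$. Wick's theorem and the parity of $w_i$ give the claim about $c_i$.
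\end{proof}

\subsection{The constraints}

Identify a vector $v\in M$ with the function $\langle0|e^{\hat T/\hbar}|v\rangle$. For $a\in\fh$, the operator $\hbar\,Y(\Delta_{A_\infty}a,x)\,d\lambda$ then becomes $(a,\hat y(x))\,dx$, where
\[
\hat y(x)=E+\sum_{j>0}jt_jx^{j-1}+\hbar^2H\sum_{j>0}x^{-j-1}\frac{\pd}{\pd t_j}.
\]
Put $\widehat W_i(x)=(\hbar H\lambda)^{d_i}Y(\Delta_{A_\infty}w_i,x)$. By Wick's theorem and the parity of $w_i$, this is a normally ordered polynomial, with constant coefficients, in $\hbar^2$ and the fields $(x\pd_x)^k(x\hat y)$. Its part not containing $\hbar^2$ explicitly is ${:}I_i(x\hat y){:}$, and all its other terms contain fewer than $d_i$ fields.

The $\cW$-constraints are
\begin{equation}\label{eq-W}
\big(\widehat W_i(x)\,\tau\big)_{\leq0}=c_i\,\tau,\qquad i=1,\dots,m,
\end{equation}
where $(\cdot)_{\leq0}$ keeps the non-positive powers of $x$.

\begin{proof}[Proof of Theorem \ref{thm-intro-W}]
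By Lemma \ref{lem-dress}(b),
\[
\widehat W_i(x)\hat\Phi^{-1}|0\rangle=\hat\Phi^{-1}(\hbar H\lambda)^{d_i}Y(\tilde w_i,x)|0\rangle.
\]
So \eqref{eq-W} holds for $\tau_S$ by Lemma \ref{lem-dress}(c).

Now let $\tau$ be any solution with $\tau(0)=1$. Put $\deg t_j=j$, and decompose $F=\hbar^2\log\tau$ into homogeneous parts $F^{(n)}$. The coefficient of $x^{-k}$ in $\tau^{-1}\widehat W_i(x)\tau$ is a sum of monomials in $\hbar^2$, the times, and derivatives of the $F^{(n)}$.

Consider a monomial in which exactly $s$ of the fields $x\hat y$ contribute their term $xE$, and which involves $F^{(n_1)},\dots,F^{(n_b)}$. Its degree is $n_1+\dots+n_b-k-s$. For $k\geq0$ we have $s\leq d_i-1$, and equality occurs only in the term
\[
H\big(\nabla I_i(E),\pd F/\pd t_{k+d_i-1}\big).
\]
Hence the part of degree $n-k-d_i+1$ of \eqref{eq-W} expresses $(\nabla I_i(E),\pd F^{(n)}/\pd t_{k+d_i-1})$ as a polynomial in $\bt$, $\hbar^2$, $c_i$, and derivatives of the $F^{(n')}$ with $n'<n$.

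By \eqref{eq-star}, this determines all first derivatives of $F^{(n)}$. By induction, $F^{(n)}$ is unique and lies in $\bC[\bt,S,\hbar^2]$.
\end{proof}

\section{Emergence of the Spectral Curve and Its Special Deformation}\label{sec-curve}

\subsection{The spectral curve}

Fix any $Q\in\fg_0$. Let $\Sigma=\Sigma_Q$ be the smooth compact model of
\[
\{(x,\phi)\in\bC\times\fh:\ I_i(\phi)=I_i(Q+xE)\text{ for all }i\}.
\]
It may be disconnected. The map $x:\Sigma\to\mathbb P^1$ is a Galois cover with group $W$, and it is unramified over $\infty$. Let $\infty_0$ be the point at which $\phi/x\to E$. Put $\Sigma^\circ=x^{-1}(\bC)$. Let $Z\subset\Sigma^\circ$ be the finite set where $x=0$ or $\phi$ is not regular.

The map $\sigma(x,\phi)=(\zeta x,\sigma\phi)$ preserves $\Sigma$ and fixes $\infty_0$. So $\Gamma=W\rtimes\mathbb Z/H$ acts on $\Sigma$ and on $\fh$, and $\lambda=x^H$ is the quotient map.

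An $\fh$-valued meromorphic function or form $\omega$ is \emph{equivariant} if $\gamma^*\omega=\gamma\cdot\omega$ for all $\gamma\in\Gamma$. Since $\fh_0=0$, the expansion of such a function at $\infty_0$ has no constant term, and such a form has no residue there. In particular $\phi=xE+O(x^{-1})$ at $\infty_0$.

For regular $\phi$, let $e_1(\phi),\dots,e_m(\phi)$ be the basis of $\fh$ dual to $dI_1(\phi),\dots,dI_m(\phi)$. Define the equivariant forms
\[
\theta_i=e_i(\phi)\,x^{\kappa_i}\,\frac{dx}x .
\]
The next lemma is what allows us to treat all $Q$ at once.

\begin{Lemma}\label{lem-forms}
The equivariant forms holomorphic on $\Sigma^\circ$ are exactly the elements of $\Theta=\bigoplus_i\bC[\lambda]\theta_i$. No nonzero equivariant form is holomorphic on all of $\Sigma$.
\end{Lemma}
\begin{proof}
Let $\omega$ be equivariant and holomorphic on $\Sigma^\circ$. Put $f_i=dI_i(\phi)(\omega)/(dx/x)$, so that $\omega=\sum_if_ie_i(\phi)\,dx/x$. The function $f_i$ is $W$-invariant, so it is a rational function of $x$. It satisfies $f_i(\zeta x)=\zeta^{\kappa_i}f_i(x)$.

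At any point over $x=u\in\bC$ we have $\omega/dx=o(|x-u|^{-1})$, and $\phi$ is bounded there. So $f_i$ has no finite pole, and $f_i(0)=0$. Hence $f_i\in x^{\kappa_i}\bC[\lambda]$, which means $\omega\in\Theta$.

At $\infty_0$ the form $\lambda^k\theta_i$ has leading term $e_i(E)x^{\kappa_i-d_i+kH}dx$. The exponent is non-negative by \eqref{eq-dk}, and the vectors $e_i(E)$ are independent. So every nonzero element of $\Theta$ has a pole at $\infty_0$. This proves the second statement.

Finally let $\theta\in\Theta$. Its polar parts over $x=\infty$ have no residues. So some form holomorphic on $\Sigma^\circ$ has the same polar parts there. After averaging over $\Gamma$, this form $\omega$ is equivariant, and hence lies in $\Theta$. Then $\theta-\omega\in\Theta$ has no pole at $\infty_0$, so $\theta=\omega$.
\end{proof}

Call $Q$ \emph{simple} if it is regular in $\fg$ and, at each $q\in\Sigma^\circ$, any two non-proportional roots vanishing on $\phi(q)$ are orthogonal.

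\begin{Lemma}\label{lem-simple}
{\rm(a)} All $Q$ in a non-empty Zariski open subset of $\fg_0$ are simple.

{\rm(b)} Let $Q$ be simple, and let $\pm\alpha_1,\dots,\pm\alpha_k$, with $k\geq1$, be the roots vanishing on $\phi(q)$. Then $dx$ and each $\alpha_j(\phi)$ have simple zeros at $q$. The stabilizer of $q$ in $\Gamma$ is generated by $s_{\alpha_1}\cdots s_{\alpha_k}$.
\end{Lemma}
\begin{proof}
(a) The discriminant $\prod_{\alpha\in R}\alpha(\phi)$ is a polynomial in $\lambda$ of degree $\ell$, with constant leading coefficient. Its other $\ell$ coefficients are homogeneous polynomials in $Q$ of positive degree.

Suppose they all vanish. Then $x$ is unramified outside $x=0$, and therefore everywhere. On the sheet through $\infty_0$, the function $\phi-xE$ is entire and $O(x^{-1})$, so it is zero. Thus $Q$ is nilpotent as well as semisimple, and $Q=0$.

It follows, as for the Lyashko-Looijenga map, that these coefficients define a finite surjective map $\fg_0\to\bC^\ell$. So for generic $Q$ the discriminant has $\ell$ distinct nonzero roots. Then $Q$ is regular. Moreover, $\phi(q)$ never lies on two mirrors, because the discriminant on $\fh/W$ has zero differential at such a point.

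(b) Near $\phi(q)$, the space $\fh/W$ is the quotient of $\fh$ by the reflections $s_{\alpha_j}$. So the $\alpha_j(\phi)^2$, and the component of $\phi$ orthogonal to all $\alpha_j$, are holomorphic functions of $x$. The same then holds for $dI_i(\phi)(\alpha_j)/\alpha_j(\phi)$.

Therefore $\alpha_j\,dx/\alpha_j(\phi)$ is a combination of the $\theta_i$ with holomorphic coefficients. By Lemma \ref{lem-forms} it is holomorphic at $q$. This forces $\alpha_j(\phi)^2$ to have a simple zero as a function of $x$, and (b) follows.
\end{proof}

\subsection{The Bergman kernel}

Let $C\in\fh\otimes\fh$ be the Casimir tensor. Let $B_\Sigma$ be any fundamental bidifferential on $\Sigma$, taken to be zero between different components. Put
\[
B(p_1,p_2)=\sum_{\gamma\in\Gamma}(\gamma^{-1}\otimes1)C\cdot B_\Sigma(\gamma p_1,p_2).
\]
For generic $p_2$, this form is equivariant in $p_1$ and holomorphic outside $\Gamma p_2$. Its polar part at $p_1=p_2$ is $C\,d\lambda_1d\lambda_2/(\lambda_1-\lambda_2)^2$. By Lemma \ref{lem-forms}, these properties characterize $B$. In particular $B$ is independent of $B_\Sigma$, and it is equivariant in $p_2$ as well.

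The group $\Gamma$ preserves a real form of $\fh$. So Lemma \ref{lem-forms} and the Hodge decomposition give $(H^1(\Sigma,\bC)\otimes\fh)^\Gamma=0$. Hence $B(p_0,p)=d_pP(p_0,p)$ for a meromorphic $P$, which we may take to be equivariant in $p$.

Let $\omega$ be an equivariant form with poles only in $Z$. The form $(P(p_0,p),\omega(p))$ is $\Gamma$-invariant in $p$, and it has residue $-\omega(p_0)$ at $p=p_0$. The residue theorem gives
\begin{equation}\label{eq-Cauchy}
\omega(p_0)=\frac1{|\Gamma|}\sum_{q\in Z}\Res_{p=q}\big(P(p_0,p),\omega(p)\big).
\end{equation}

\subsection{The special deformation}

Following \cite{zh,wyz}, the special deformation is the series
\[
y=E+\sum_{j>0}jt_jx^{j-1}+H\sum_{j>0}\frac{\pd F_0(\bt;S)}{\pd t_j}\,x^{-j-1}.
\]
At $\hbar=0$, the constraints \eqref{eq-W} read
\begin{equation}\label{eq-genus0}
\big(I_i(xy)\big)_{\leq0}=I_i(S),\qquad i=1,\dots,m.
\end{equation}
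We now solve these equations on $\Sigma_Q$.

Let $\iota_0(p):\fh\to\fg$ be the restriction of any inner automorphism taking $\phi(p)$ to $Q+xE$. It is meromorphic in $p$, since it sends $\nabla I_i(\phi)$ to $\nabla I_i(Q+xE)$. At $\infty_0$ it is a power series in $x^{-1}$, whose constant term is the inclusion and whose coefficients are polynomial in $Q$. Using this expansion, define
\[
L_\bt(x)=Q+xE+\sum_{j>0}j\,\big(\iota_0(t_j)\,x^j\big)_{\geq0}.
\]
From now on we relate $S$ to $Q$ by
\begin{equation}\label{eq-LG}
S=L_\bt(0)=Q+\sum_{j>0}j\,[x^{-j}]\,\iota_0(t_j)\in\fg_0[[\bt]],
\end{equation}
where $[x^{-j}]$ extracts a coefficient. This is an invertible change of variables $(Q,\bt)\mapsto(S,\bt)$, and it reduces to $S=Q$ at $\bt=0$. Derivatives in $\bt$ are always taken at fixed $S$, before substituting \eqref{eq-LG}. A power series in $\bt$ is called holomorphic or meromorphic if all its coefficients are.

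\begin{Proposition}\label{prop-special}
The function $\phi^\bt=\iota_0^{-1}L_\bt$ is well defined, equivariant, and holomorphic on $\Sigma^\circ$. Its expansion at $\infty_0$ is $xy$. The forms $\theta_i^\bt=e_i(\phi^\bt)x^{\kappa_i}dx/x$ are holomorphic on $\Sigma^\circ$.
\end{Proposition}
\begin{proof}
The series $X=\iota_0(t_j)x^j$ commutes with $Q+xE$. So
\[
[X_{\geq0},Q+xE]=-[X_{<0},Q+xE]
\]
is constant in $x$. This constant is $[X_0,Q]$, which is zero because $\fg_0$ is abelian. Hence $X_{\geq0}$ lies in the image of $\iota_0$.

The function $\iota_0^{-1}X_{\geq0}$ is equivariant, and it is pointwise conjugate to a polynomial in $x$. So it is locally bounded, and hence holomorphic, on $\Sigma^\circ$. At $\infty_0$ it equals $t_jx^j+O(x^{-1})$.

Thus $\phi^\bt$ and $xy$ have the same non-negative part at $\infty_0$. Both solve \eqref{eq-genus0}, because $I_i(\phi^\bt)=I_i(L_\bt(x))$. Suppose they differ. Take a monomial in $\bt$ of least degree at which they differ, and let $bx^{-j}$ be the leading term of the difference there, with $0\neq b\in\fh_{-j}$. By \eqref{eq-star}, $dI_i(E)(b)\neq0$ for some $i$ with $d_i-1\leq j$. Then the coefficients of $x^{d_i-1-j}$ in $I_i(\phi^\bt)$ and $I_i(xy)$ differ, which contradicts \eqref{eq-genus0}.

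For the last statement, repeat the first step of the proof of Lemma \ref{lem-forms} with $\omega=\theta_j$, and with $\phi^\bt$ in place of $\phi$. This gives $\theta_j=\sum_iU_{ij}\theta_i^\bt$ with $U_{ij}\in\bC[\lambda][[\bt]]$. Since $U|_{\bt=0}$ is the identity matrix, $U$ is invertible over this ring.
\end{proof}

\section{Emergence of Topological Recursion}\label{sec-eo}

\subsection{The recursion}

Given symmetric $\fh^{\otimes n}$-valued differentials $\omega_{g,n}$ on $\Sigma^n$, put $\Omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$. For $v=a^1_{(-k_1-1)}\cdots a^s_{(-k_s-1)}\vac\in\cF$, define
\begin{equation}\label{eq-bracket}
[v](p;p_{[n]})=\prod_{b=1}^s\frac{\pd_{\lambda'_b}^{k_b}}{k_b!}\;
\frac{\big(a^1\otimes\cdots\otimes a^s,\ \sum_\pi\prod_{\beta\in\pi}\Omega_{|\beta|}(\beta)\big)}{d\lambda_1'\cdots d\lambda_s'}\bigg|_{p_1'=\dots=p_s'=p},
\end{equation}
and extend linearly in $v$. Here $\pi$ runs over the partitions of $\{p_1',\dots,p_s',p_1,\dots,p_n\}$ in which every block contains a primed point. In a block $\{p_b',p_c'\}$ we subtract $C\,d\lambda_b'd\lambda_c'/(\lambda_b'-\lambda_c')^2$ from $\Omega_2$.

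Suppose that $\omega_{0,1}=\phi^\bt dx/x$. For $(g,n)\neq(0,0)$, define $\cR^i_{g,n}$ by
\begin{equation}\label{eq-R}
[\hbar^{2g+n}]\Big((\hbar H\lambda)^{d_i}[w_i](p;p_{[n]})-\delta_{n,0}c_i\Big)
=\frac{dI_i(\phi^\bt)\big(\omega_{g,n+1}(p,p_{[n]})\big)}{dx/x}+\cR^i_{g,n}.
\end{equation}
Consider a block carrying $\omega_{g',n'}$ and containing $s'$ primed points. Together with one factor $\hbar$ for each primed point, it contributes $\hbar^{2g'-2+n'+s'}$. This exponent is non-negative, and it is zero only for $\omega_{0,1}$. It follows that $\cR^i_{g,n}$ involves only those $\omega_{g',n'}$ with $2g'-2+n'<2g-1+n$. It also follows that $\cR^i_{0,1}=0$.

\begin{Theorem}\label{thm-main}
Let $Q\in\fg_0$ be arbitrary, and let $S$ be given by \eqref{eq-LG}. There are symmetric meromorphic differentials $\omega_{g,n}$ on $\Sigma_Q^n$, which are power series in $\bt$ and are equivariant in each argument, with the following properties.

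{\rm(1)} One has $\omega_{0,1}=\phi^\bt dx/x$ and $\omega_{0,2}=B$. For $2g-2+n>0$, the expansion of $\omega_{g,n}$ at $(\infty_0,\dots,\infty_0)$ is $W_{g,n}(\bt;S)$.

{\rm(2)} For $2g-1+n>0$,
\begin{equation}\label{eq-TR}
\omega_{g,n+1}(p_0,p_{[n]})=-\frac1{|\Gamma|}\sum_{q\in Z}\Res_{p=q}\sum_{i=1}^m
\big(P(p_0,p),e_i(\phi^\bt(p))\big)\,\cR^i_{g,n}(p;p_{[n]})\,\frac{dx}x.
\end{equation}

{\rm(3)} If $Q$ is simple, then \eqref{eq-EO} holds for $2g-1+n>0$.
\end{Theorem}

Together with Lemma \ref{lem-simple}(a), this gives parts (1)--(3) of Theorem \ref{thm-intro}.

\subsection{Examples}

\begin{Example}\label{eg-A1}
In type $A_1^{(1)}$ we have $H=2$ and $\fh=\bC E$, and $E$ is identified with a root. Write $S=S_0\operatorname{diag}(1,-1)$, $Q=Q_0\operatorname{diag}(1,-1)$, $\phi=zE$ and $t_j=-t_j'E$. Then \eqref{eq-W} becomes the Virasoro constraints of \cite{al,wyz} in the times $t_j'$. The change of sign accounts for the factor $(-1)^n$ in \cite[Theorem 1.1]{wyz}.

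The curve is $z^2=x^2+Q_0^2$. For $Q_0\neq0$,
\[
B=\frac{E\otimes E}2\Big(\frac1{(z_1-z_2)^2}+\frac1{(z_1+z_2)^2}\Big)dz_1dz_2,
\]
and \eqref{eq-EO} is the recursion of \cite[\S5.4]{wyz}. The regularized value of $\omega_{0,2}^{\alpha\alpha}(p,p)$ is $dz^2/z^2$. So at $\bt=0$,
\[
\omega_{1,1}=-E\Res_{z=0}\frac{(z^2-S_0^2)\,dz_0\,dz}{8z^3(z_0^2-z^2)}
=E\Big(-\frac1{8z_0^2}+\frac{S_0^2}{8z_0^4}\Big)dz_0,
\]
in agreement with \cite{wyz}. Equation \eqref{eq-LG} reads
\[
S_0=Q_0-\sum_{k\geq0}(2k+1)\binom{-1/2}{k}t'_{2k+1}Q_0^{2k+1}.
\]
Up to normalization, this is the Landau-Ginzburg equation used in \cite{xz}.

For $S=0$ and $\bt=0$, the curve is a pair of lines. With $I_1=z^2$ one finds $\cR^1_{1,0}=1/4$. Then \eqref{eq-TR} gives $\omega_{1,1}=-E\,dx_0/(8x_0^2)$ directly, without taking a limit.
\end{Example}

\begin{Example}
In the classical types, let $z$ be an eigenvalue of $\phi$ in the vector representation. It satisfies the following equations, where $c$ is a nonzero constant and the $Q_a$ are the standard coordinates of $Q$.
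\[
\begin{array}{ll}
A_m^{(1)}:&\prod_{a=0}^m(z-Q_a)=c\,x^{m+1},\\[2pt]
D_m^{(1)}:&\prod_{a=1}^m(z^2-Q_a^2)=c\,x^{2m-2}z^2,\\[2pt]
A_{2\ell}^{(2)}:&z\prod_{a=1}^\ell(z^2-Q_a^2)=c\,x^{2\ell+1},\\[2pt]
A_{2\ell-1}^{(2)}:&\prod_{a=1}^\ell(z^2-Q_a^2)=c\,x^{2\ell-1}z,\\[2pt]
D_{\ell+1}^{(2)}:&z^2\prod_{a=1}^\ell(z^2-Q_a^2)=c\,x^{2\ell+2}.
\end{array}
\]
\end{Example}

\subsection{Proof of Theorem \ref{thm-main}}

We begin with the WKB reduction of the connection. Recall that $\hbar H\lambda A$ is a power series in $\bt$ and $\hbar$ with constant term $Q+xE$.

\begin{Lemma}\label{lem-WKB}
Let $q\in\Sigma^\circ$, let $u=x(q)$, and let $\fl$ be the centralizer of $\phi(q)$ in $\fg$.

{\rm(a)} There is a $G$-valued power series $\Psi_q$ in $\bt$ and $\hbar$, holomorphic in $x$ near $u$, such that $\hbar H\lambda A^{\Psi_q}$ is $\fl$-valued. Its value at $\bt=0$, $\hbar=0$, $x=u$ has semisimple part $\phi(q)$.

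{\rm(b)} If $\phi(q)$ is regular, then $\Ad\Psi_q|_\fh$ does not depend on the choice of $\Psi_q$. These germs define a series $\iota(p)$ that is meromorphic on $\Sigma$. It is holomorphic at infinity and wherever $\phi$ is regular. It satisfies
\[
\iota(wp)w=\iota(p)\quad(w\in W),\qquad\iota(\sigma p)\sigma=\sigma\iota(p).
\]
Its expansion at $\infty_0$ is $\Ad\Phi|_\fh$.

{\rm(c)} If $v\in\cF$ is annihilated by $\fl$, then $\Psi_pv=\Psi_qv$ for all $p\neq q$ near $q$.
\end{Lemma}
\begin{proof}
(a) Conjugate $Q+uE$ to an element $X\in\fl$ with semisimple part $\phi(q)$. Then $\ad X$ is invertible on $\fl^\perp$. By the implicit function theorem, $Q+xE$ can be conjugated holomorphically into $\fl$ near $u$.

The derivative enters only through $\hbar x\pd_x$. So the remaining $\fl^\perp$-components can be removed, order by order in $(\bt,\hbar)$, by exponentials of $\fl^\perp$-valued functions. The same argument works at infinity, with $E+Q/x$ and $\hbar\pd_x$.

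(b) Take two gauge transformations that diagonalize $A$ with the same leading term $\phi$. Their ratio has constant term in the torus. So it is $e^\xi$ times a torus-valued series, where $\xi$ is $\fh^\perp$-valued and has no constant term. The lowest term of $\xi$ commutes with $\phi$, so $\xi=0$.

This uniqueness gives the gluing and the equivariance. Applied over $\bC((x^{-1}))$ to the factor $\Phi_1$ of Lemma \ref{lem-Phi}, it also gives the expansion at $\infty_0$.

The bundle $G\to G/\exp\fh$ is Zariski locally trivial, so the constant term of the gauge transformation can be chosen rational on $\Sigma$. The higher terms are obtained by differentiating and by inverting $\ad\phi$ on $\fh^\perp$. So they are rational too.

(c) Let $p$ be near $q$. The leading term of $\hbar H\lambda A^{\Psi_q}$ at $x(p)$ is conjugate under the Levi group $\exp\fl$ to an element of $W\phi(p)$ close to $\phi(q)$. Such an element differs from $\phi(p)$ by the stabilizer of $\phi(q)$, which is the Weyl group of $\fl$. Applying (a) inside $\fl$, we can therefore take $\Psi_p=\Psi_q\Psi'$ with $\Psi'$ valued in the Levi group. This group fixes $v$.
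\end{proof}

\emph{Step 1: construction of the differentials.}
For $v\in\cF$ put $\tilde v(p)=\Delta_A\Psi_pv$. This depends only on $\iota(p)$, so it is meromorphic on $\Sigma$. Using the rational functions of (V3), define
\[
\langle v_1(p_1)\cdots v_n(p_n)\rangle=\tau_S^{-1}\langle0|e^{\hat T/\hbar}\hat\Phi^{-1}\,Y(\tilde v_1(p_1),x_1)\cdots Y(\tilde v_n(p_n),x_n)|0\rangle.
\]
For each monomial in $\bt$, the covector on the left lies in $M'[\hbar^{\pm1}]$. So the coefficient of that monomial is a Laurent series in $\hbar$, with coefficients meromorphic on $\Sigma^n$. These correlators are symmetric. By Lemma \ref{lem-WKB}(b), they do not change when $(v_a,p_a)$ is replaced by $(\gamma v_a,\gamma p_a)$.

Let $\Omega_n$ be the connected parts (cumulants) of the $\fh^{\otimes n}$-valued differentials
\[
\langle a_1(p_1)\cdots a_n(p_n)\rangle\,d\lambda_1\cdots d\lambda_n,\qquad a_1,\dots,a_n\in\fh.
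\]
By Lemmas \ref{lem-WKB}(b) and \ref{lem-dress}(b), the expansion of these differentials at $\infty_0$ in the region $|x_1|\gg\dots\gg|x_n|$ is
\[
\hbar^{-n}\tau_S^{-1}\,\hat y(x_1)\otimes\cdots\otimes\hat y(x_n)\,\tau_S\;dx_1\cdots dx_n.
\]
By Theorem \ref{thm-intro-W}, the expansion of $\Omega_n$ is therefore
\begin{equation}\label{eq-exp}
\sum_g\hbar^{2g-2+n}W_{g,n}+\delta_{n,1}\frac{E\,dx_1+dT(x_1)}\hbar
+\delta_{n,2}\sum_{k=0}^{H-1}\frac{(\sigma^k\otimes1)C\;\zeta^kdx_1dx_2}{(x_1-\zeta^kx_2)^2}.
\end{equation}
An equivariant differential is determined by this expansion, because every component of $\Sigma$ contains a point of $W\infty_0$. Hence $\Omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$, and the stable $\omega_{g,n}$ have the required expansions. Proposition \ref{prop-special} gives $\omega_{0,1}=\phi^\bt dx/x$.

\smallskip
\emph{Step 2: poles and Wick's formula.}
By Lemma \ref{lem-dress}(a) and (V3), the correlators obey the operator product expansions of $\cF$. In particular,
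\[
\langle a(p_1)b(p_2)\cdots\rangle-\frac{(a,b)}{(\lambda_1-\lambda_2)^2}\langle\cdots\rangle
\]
is regular at $p_1=p_2$. So among all the $\omega_{g,n}$, only $\omega_{0,2}$ has a pole on a diagonal, and its polar part is that of $B$.

From now on, fix generic points $p_1,\dots,p_n$. The points with $\lambda=\lambda_a$ form the orbit $\Gamma p_a$. By equivariance and \eqref{eq-exp}, for $2g-1+n>0$ the form $\omega_{g,n+1}(\cdot,p_{[n]})$ has poles only in $Z$.

Iterating the operator product expansion computes a correlator with a composite insertion $v\in\cF$ from correlators of currents, by Wick's theorem. In terms of cumulants, the result is
\begin{equation}\label{eq-Wick}
\Big\langle v(p)\prod_{a\in[n]}\mathcal J(p_a)\Big\rangle=\sum_{J\subset[n]}[v](p;p_J)\,\Big\langle\prod_{a\notin J}\mathcal J(p_a)\Big\rangle.
\end{equation}
Here $\mathcal J(p)$ is the $\fh$-valued insertion defined by $(b,\mathcal J(p))=b(p)\,d\lambda$, and $[v]$ is given by \eqref{eq-bracket}. By induction on $n$, if $\tilde v(p)$ is a holomorphic function of $x$ near a point $u\neq0$, then so is $[v](p;p_{[n]})$.

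\smallskip
\emph{Step 3: the recursion for all $Q$.}
Take $v=w_i$ in \eqref{eq-Wick}, and denote the left side of \eqref{eq-R} by $f_i$. By Lemma \ref{lem-dress}(c), $f_i$ is a rational function of $x$ with no pole at the nonzero points of $x(Z)$.

Move the field $Y(\tilde w_i,x)$ next to $|0\rangle$. Then Lemma \ref{lem-dress}(c), equation \eqref{eq-Wick} and induction on $n$ show that $f_i$ vanishes at $x=0$. Since $\sigma^{-1}w_i=\zeta^{\kappa_i}w_i$, we also have $f_i(\zeta x)=\zeta^{\kappa_i}f_i(x)$. So $x^{-\kappa_i}f_i$ is holomorphic at every point of $Z$.

Now \eqref{eq-R} can be rewritten as
\[
\omega_{g,n+1}(p,p_{[n]})+\sum_ie_i(\phi^\bt)\,\cR^i_{g,n}\frac{dx}x=\sum_ix^{-\kappa_i}f_i\;\theta^\bt_i.
\]
By Proposition \ref{prop-special}, the right side is holomorphic at $Z$.

For $(g,n)=(0,1)$ this shows that $\omega_{0,2}$ has no pole at $Z$. So $\omega_{0,2}-B$ is holomorphic on $\Sigma$ in its first argument, and it vanishes by Lemma \ref{lem-forms}. For $2g-1+n>0$, substituting the identity into \eqref{eq-Cauchy} gives \eqref{eq-TR}. This proves (1) and (2).

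\smallskip
\emph{Step 4: the quadratic recursion.}
Let $Q$ be simple and $2g-1+n>0$. We first exclude poles over $x=0$.

Since $Q$ is regular, $\iota$ is holomorphic at any point $q$ with $x(q)=0$. For $a\in\fh$, the section $\iota(a)$ is flat:
\[
\hbar x\pd_x\,\iota(a)=[S-\hbar H\eta+xE,\iota(a)].
\]
At $x=0$ this shows that $\iota(q)a$ is $\ft$-valued. It is also conjugate to $a$, so it does not depend on $\bt$ or $\hbar$. By \eqref{eq-gauge} and the definition of $\eta$,
\[
Y(\tilde a(p),x)|0\rangle\,d\lambda=\big(\hbar^{-1}(S,\iota(q)a)|0\rangle+O(x)\big)\frac{dx}x.
\]
Taking cumulants, we see that only $\omega_{0,1}$ can have a pole at $q$.

Now let $q\in Z$ with $x(q)\neq0$, and let $\pm\alpha_1,\dots,\pm\alpha_k$ be the roots vanishing on $\phi(q)$. The algebra $\fl$ is the sum of $k$ copies of $\mathfrak{sl}_2$ and its center $\mathfrak z$. By (V1), it annihilates every $a\in\mathfrak z$ and every $(\alpha_j)_{(-1)}^2\vac$. By Lemma \ref{lem-WKB}(c) and Step 2, $[v]$ is a holomorphic function of $x$ near $q$ for each of these vectors $v$.

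For $a\in\mathfrak z$, this says that $(a,\omega_{g,n+1})$ is holomorphic at $q$. So the polar part of $\omega_{g,n+1}$ at $q$ is that of
\[
\tfrac12\sum_j\alpha_j\,\omega_{g,n+1}^{\alpha_j}.
\]
For $\alpha=\alpha_j$, it says that
\[
2\,\omega_{0,1}^\alpha\,\omega^\alpha_{g,n+1}+\mathcal B^\alpha=f(x)\,dx^2,
\]
where $f$ is holomorphic and $\mathcal B^\alpha$ is the square bracket in \eqref{eq-EO}.

By Lemma \ref{lem-simple}(b) and equivariance, $\alpha(\phi^\bt)$ vanishes at $q$. Its zero is simple at $\bt=0$, so $dx^2/\omega^\alpha_{0,1}$ is holomorphic at $q$. Hence $\omega^\alpha_{g,n+1}$ has the same polar part as $-\mathcal B^\alpha/(2\omega_{0,1}^\alpha)$.

Equivariance also gives $(P(p_0,q),\alpha)=0$, and therefore
\[
(P(p_0,p),\alpha)=\int_q^pB^\alpha(p_0,\cdot).
\]
Finally, the orbit of $q$ has $|\Gamma|/2$ points, and they contribute equally to \eqref{eq-Cauchy}. Collecting the factors $\frac12\cdot\frac12\cdot(-\frac12)$ gives \eqref{eq-EO}. This proves (3). \qed

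\subsection{The non-simply-laced untwisted types}

Let $r=1$, and let $\fg$ be of type $A_{2k-1}$, $D_{k+1}$, $E_6$ or $D_4$. Let $\mu$ be a diagram automorphism of order $2,2,2,3$ respectively. Then $\fg'=\fg^\mu$ has type $C_k$, $B_k$, $F_4$ or $G_2$.

The automorphism $\mu$ commutes with $\sigma$, and it fixes $E$ and $\eta$. The $\mu$-invariant loops give the untwisted affine algebra of $\fg'$ in its principal gradation, and $|0\rangle$ generates its basic module. So the definitions of \S\ref{sec-tau} apply to $\fg'$. They give tau-functions $\tau'_S$ with $S\in\fg_0^\mu$ and $t_j\in\fh_j^\mu$.

\begin{Corollary}
The function $\tau'_S$ is the restriction of $\tau_S$ to $\mu$-invariant times. Its $n$-point functions are the orthogonal projections of the $W_{g,n}$ to $(\fh^\mu)^{\otimes n}$. They are computed by \eqref{eq-TR} for every $Q\in\fg_0^\mu$, and by \eqref{eq-EO} for generic $Q\in\fg_0^\mu$.
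\end{Corollary}
\begin{proof}
By the uniqueness in Lemma \ref{lem-Phi}, $\Phi$ is $\mu$-invariant when $S$ is. This gives the first two statements. The change of variables \eqref{eq-LG} commutes with $\mu$. So by Theorem \ref{thm-main}, it remains to show that a generic $Q\in\fg_0^\mu$ is simple.

The proof of Lemma \ref{lem-simple}(a) applies to $\fg'$. It shows that a generic $Q$ is regular in $\fg'$. It also shows that for each $x$, the semisimple part of $Q+xE$ is conjugate to a point of $\fh^\mu$ lying on at most one mirror of $\fg'$.

Every root of $\fg$ restricts to a root of $\fg'$. The roots with a given restriction form one $\mu$-orbit, and they are mutually orthogonal. Hence $Q$ is simple.
\end{proof}

This proves part (4) of Theorem \ref{thm-intro}.

\end{document}
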